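# A Lyman-α forest limit on mirror dark matter and its DAMA, CoGeNT and CRESST-II interpretation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon–mirror photon kinetic mixing of strength ε ≳ 2×10⁻¹⁰ was proposed as the common origin of the DAMA, CoGeNT and CRESST-II signals. The same interaction fills the early mirror sector with radiation, whose pressure suppresses small-scale structure. We derive a closed-form upper bound on the resulting linear transfer function. It includes photon diffusion and holds for any H′/He′ composition and any monotonic recombination history. Published Lyman-α simulations with dark acoustic oscillations then give ε ≲ 5×10⁻¹¹. The warm dark matter limit, translated with the half-mode test, gives ε ≲ 1.1×10⁻¹¹, twenty times below the previous halo-independent bound. This removes essentially the whole window 10⁻¹¹ ≲ ε ≲ 4×10⁻¹⁰, including the halo temperatures left open by LZ.

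## 1 Introduction

In 2012 Foot [1] showed that the DAMA, CoGeNT and CRESST-II data could be fitted by a halo of mirror dark matter [2]. The fit required a mirror metal component A′ ∼ Fe′, with mass fraction ξ, and

$$\epsilon\sqrt{\xi}\approx 2\times10^{-10},\qquad v_{rot}\lesssim 220\ {\rm km/s}. \tag{1}$$

The signals have since weakened or failed to reappear [3, 4], but the model has remained under experimental test. LUX [5] and LZ [6] searched for mirror electrons in the window 10⁻¹¹ ≲ ε ≲ 4×10⁻¹⁰.

LZ excludes local halo temperatures above 0.29 keV. The halo of ref. [1] has a temperature of 0.245 keV at v_rot = 200 km/s, below this value. Direct detection limits also depend on how far mirror matter captured in the Earth shields the detector, on which estimates differ [7, 8].

Cosmology avoids both uncertainties. Kinetic mixing heats the mirror sector [9, 10], and the mirror radiation drives dark acoustic oscillations (DAOs) [11, 13]. Berezhiani and Lepidi [9] obtained ε < 3×10⁻¹⁰. The closest earlier work is that of Foot and Vagnozzi [11]. They computed the power spectrum, estimated the acoustic and diffusion scales, and noted a rough Lyman-α bound corresponding to ε ≲ 2.3×10⁻¹⁰.

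Very recently Chacko et al. [12] pointed out the link between ε and DAOs for atomic dark matter. They estimated the oscillation scale from the epoch of dark recombination and did not derive a limit. For mirror dark matter that scale must be corrected for a sound speed of only about 3×10⁻³.

Our purpose is to turn this link into a quantitative limit. The difficulty is that decoupling is complicated at small ε. Mirror helium recombines out of equilibrium, the hydrogen fraction matters, and photon diffusion can reverse the radiation force. We derive an inequality that makes these details unnecessary, and combine it with Lyman-α results [17, 18].

## 2 Mirror dark matter and its early radiation

The mirror sector is an exact copy of the standard model, coupled to it by

$${\cal L}_{mix}=\frac{\epsilon}{2}F^{\mu\nu}F'_{\mu\nu}.$$

We assume that:

- H′ and He′, in any proportion, make up all the dark matter;
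- the standard radiation era began above several MeV;
- the primordial perturbations are adiabatic, with the usual spectrum.

We take Ω_d h² = 0.120, Ω_b h² = 0.0224 and h = 0.674.

Let T and T′ be the ordinary and mirror photon temperatures. If the mirror sector starts cold, the process e⁺e⁻ → e′⁺e′⁻ leaves [10, 11]

$$x\equiv T'/T\simeq0.31\,(\epsilon/10^{-9})^{1/2}. \tag{2}$$

Any initial mirror radiation only increases x.

We need Eq. (2) at smaller ε than usual, so we check it. With Boltzmann statistics, the energy transfer per unit volume and time is

$$Q=\frac{\alpha^2\epsilon^2T}{6\pi^3}\int_{4m_e^2}^\infty dq^2\,(q^2-4m_e^2)\Big(1+\frac{2m_e^2}{q^2}\Big)^2K_2(q/T),$$

which gives ∫Q dT/T⁷ = 0.103 α²ε²/m_e. The pairs annihilate promptly and the mirror photons thermalize. Use H = 5.44 T²/M_Pl, and include the factor (4/11)^{4/3} from ordinary e⁺e⁻ annihilation. The result is x⁴ = 0.0095 (ε/10⁻⁹)², in agreement with Eq. (2).

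From here on temperatures are in eV and comoving wavenumbers k in Mpc⁻¹. Matter–radiation equality occurs at T_eq = 0.80. Define

$$\tau_r=\frac{108.9\ {\rm Mpc}}{T},\qquad R=\frac{3\rho_d}{4\rho_{\gamma'}}=\frac{0.855}{x^4T},\qquad \kappa\tau_r=1374\,f\,T. \tag{3}$$

Here τ_r ∝ a equals the conformal time τ in the radiation era. The opacity is κ = a n_{e′}σ_T, and f = n_{e′}m_{He}/ρ_d. Thus f = 1 for singly ionized He′. In our applications R is 10³–10⁵ near recombination.

## 3 Mirror dark matter prediction for small-scale power

### *The perturbation equations*

Let δ and θ be the density contrast and velocity divergence of the mirror baryons. Let δ_r be 3/4 of the mirror photon density contrast, with velocity divergence θ_r and shear σ_r. In synchronous gauge, with metric trace h_s [14, 13],

$$\dot\delta=-\theta-\tfrac12\dot h_s,\qquad \dot\theta+{\cal H}\theta=\frac{\kappa}{R}(\theta_r-\theta),$$

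$$\dot\delta_r=-\theta_r-\tfrac12\dot h_s,\qquad \dot\theta_r=k^2\Big(\frac{\delta_r}{3}-\sigma_r\Big)-\kappa(\theta_r-\theta).$$

Dots are conformal time derivatives. The mirror gas pressure is negligible.

The useful variable is ℓ = δ − δ_r, which measures how much radiation has leaked out of an overdensity. It vanishes initially, and $\dot\ell=\theta_r-\theta$. The Einstein equation for h_s then gives

$$\ddot\delta+{\cal H}\dot\delta-4\pi G_Na^2\rho_d\,\delta=S-\frac{\kappa}{R}\dot\ell. \tag{4}$$

The source S comes from the ordinary plasma and neutrinos. It matters only near horizon entry, deep in the radiation era, and is the same as for cold dark matter (CDM). Dropping the last term therefore gives the CDM solution δ_c.

For κ ≫ k the photon equation reduces to diffusion:

$$\dot\ell=\frac{k^2}{3\kappa}\,\delta_r. \tag{5}$$

The corrections are of relative order 1/R, k²/κ², 1/κτ and 1/(kτ)². Once κ ≲ k, the drag rate in Hubble units is below kτ/R ≲ 0.02, so the closure no longer matters. We use Eq. (5) throughout.

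Self-gravity can be removed by a change of variables. With Y = T_eq/T, the homogeneous solutions of Eq. (4) are Legendre functions of √(1+Y) [15]. Their degree satisfies ν(ν+1) = 6Ω_d/Ω_m, so ν = 1.80. Put

$$U=P_\nu\ge1,\qquad s=-\frac{2Q_\nu}{P_\nu},\qquad ds=\frac{d\ln a}{U^2\sqrt{1+Y}}.$$

The time s runs from −∞ to 0. In the radiation era U ≃ 1 and s ≃ −ln(0.234 T/T_eq).

For Δ = (δ − δ_c)/U, Eqs. (4) and (5) become

$$\Delta_{ss}=-\gamma\,\ell_s=-g\,\delta_r,\qquad \ell_s=D\,(\delta-\ell), \tag{6}$$

where subscripts s denote derivatives and

$$\gamma=\frac{U\kappa\tau_r}{R},\qquad D=\frac{U^2k^2\tau_r}{3\kappa},\qquad g=\gamma D.$$

Since γ ∝ Uf/a² and U grows more slowly than a, **γ is non-increasing whenever f is**. This is all we shall assume about the late stages of recombination.

Write z = δ/U and z_c = δ_c/U. The transfer function, defined by P = 𝒯²P_CDM, is

$${\cal T}=\frac{z(0)}{z_c(0)}=1+\frac{\Delta(0)}{z_c(0)}.$$

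The later infall of ordinary baryons cancels in this ratio.

### *An inequality for every recombination history*

The force −gδ_r changes sign if the photons diffuse out and the baryons then recoil. Its time integral nevertheless has a definite sign.

Suppose that δ ≥ ℓ₀ ≡ ℓ(s₀) on an interval [s₀, t]. Then

$$\Delta_s(t)\le\Delta_s(s_0). \tag{7}$$

To prove this, solve the second of Eqs. (6):

$$\ell(s)-\ell_0=\int_{s_0}^s ds'\,D(s')\,e^{-\int_{s'}^sD}\,[\delta(s')-\ell_0]\ \ge0 .$$

Now integrate the first of Eqs. (6) by parts:

$$\Delta_s(t)-\Delta_s(s_0)=-\gamma(t)[\ell(t)-\ell_0]+\int_{s_0}^t\gamma_s\,(\ell-\ell_0)\,ds .$$

Both terms are non-positive, which proves Eq. (7). The limit s₀ → −∞, with ℓ₀ = 0, is allowed because γℓ → 0 there.

We can therefore follow the plasma explicitly up to some temperature T₁, and bound everything later by Eq. (7).

### *The ionized era*

Choose T₁ ≫ T_eq, and put u = s − s₁ and Λ = −s₁. The CDM mode is positive and increasing. Well inside the horizon [15],

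$$z_c=L+u,\qquad L=\ln(0.47\,k\tau_1),\qquad \Lambda=\ln(0.234\,T_1/T_{eq}), \tag{8}$$

with τ₁ = τ_r(T₁). In particular z_c(0) = L + Λ.

For u ≤ 0, Eq. (3) gives

$$g=we^u,\qquad D=\frac{w}{\gamma_1}\frac{e^{3u}}{f},\qquad w=4622\,\frac{x^4k^2}{T_1},\qquad \gamma_1=1607\,x^4T_1^2. \tag{9}$$

Equations (8) and (9) neglect relative corrections of order T_eq/T₁ and 1/kτ₁.

We need a lower bound on f. Recombination lags behind equilibrium, so the Saha equation provides one. For pure He′ its solution f₀ obeys

$$\frac{f_0^2}{1-f_0}=\eta\equiv4.61\times10^{17}\,x^3\,T'^{-3/2}e^{-24.59/T'}.$$

The bound f ≥ f₀ also holds for mixtures. If f were below f₀, the Saha equations would make the ionized fractions of both He′ and the less tightly bound H′ exceed f₀. That would give f > f₀, a contradiction. Hence

$$1/f\le1+\eta^{-1/2}.$$

Take x ≥ 0.033 and xT₁ ≥ 0.7. With v = e^u and b = 24.59/1.4 = 17.56, we then have

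$$1/f\le1+8.0\,v^{-3/4}e^{-b(1-v)}.$$

Integrating,

$$\int_{-\infty}^uD\,du'\le\frac{w}{\gamma_1}\Big[\frac{v^3}{3}+\frac12e^{-b(1-v)}\Big]\le\frac{w}{\gamma_1}. \tag{10}$$

As long as δ_r ≥ 0, Eq. (6) gives Δ ≤ 0 and ℓ ≥ 0, and so δ_r ≤ δ_c. Substituting this back into δ_r = δ_c + Δ − ℓ yields

$$\delta_r\ge\delta_c-w\int_{-\infty}^u(u-u')e^{u'}\delta_c\,du'-\delta_c\int_{-\infty}^uD\,du'. \tag{11}$$

The right side is at least δ_c(1 − w − w/γ₁). Therefore δ_r stays positive, and Eq. (11) holds up to u = 0, provided

$$w+w/\gamma_1<1. \tag{12}$$

We also obtain ℓ₁ ≡ ℓ(s₁) ≤ Lw/γ₁ and Δ_s(s₁) ≤ 0.

### *The analysis*

Define

$$\bar{\cal T}(k)=1-\frac{Aw-Bw^2}{L+\Lambda},\qquad {\cal T}_f(k)=\frac{\Lambda+Lw/\gamma_1}{L+\Lambda}, \tag{13}$$

where

$$A=(L-2)(1+\Lambda)+\Lambda,\qquad B=\frac{(L-3)(1+2\Lambda)+\Lambda}{4}+\frac{L\,(0.12\Lambda+0.03)}{\gamma_1}.$$

Our main result is the following.

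**In the range (12), 𝒯(k) ≤ 𝒯̄(k), at least until k reaches a value k_c at which 𝒯(k_c) ≤ 𝒯_f(k_c).**

In particular, if 𝒯_f < 1/√2, the bound holds all the way to the half-power point k_{1/2}, where 𝒯² first equals 1/2.

To derive this, first suppose that δ ≥ ℓ₁ at all times after s₁. Equation (7) then gives

$$\Delta(0)\le\Delta(s_1)+\Lambda\Delta_s(s_1)=-w\int_{-\infty}^0(\Lambda-u)e^u\,\delta_r\,du .$$

Insert Eq. (11) with δ_c = L + u. Its three terms require the integrals

$$\int_{-\infty}^0(\Lambda-u)e^u(L+u)\,du=A,$$

$$\int_{-\infty}^0(\Lambda-u)e^{2u}(L+u-2)\,du=\frac{(L-3)(1+2\Lambda)+\Lambda}{4},$$

$$\int_0^1(\Lambda-\ln v)\Big[\frac{v^3}{3}+\frac12e^{-b(1-v)}\Big]dv\le\frac{\Lambda}{12}+\frac1{48}+\frac{\Lambda}{2b}+0.002\le0.12\Lambda+0.03 .$$

For the last term we used Eq. (10) and δ_c ≤ L. Dividing by z_c(0) gives 𝒯 ≤ 𝒯̄.

It remains to examine the supposition. The strict conditions δ > ℓ₁ for s ≥ s₁ and z(0) > 0 hold at small k, because the force vanishes as k → 0. They persist under small changes of k. Let k_c be the first wavenumber at which they fail, if there is one.

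By continuity δ ≥ ℓ₁ still holds at k_c, so Δ_s ≤ 0 at all times after s₁. There are two possibilities.

- If z(0) = 0, then 𝒯(k_c) = 0.
- Otherwise δ(s₂) = ℓ₁ at some time s₂ ≥ s₁. Since U ≥ 1, we have z(s₂) ≤ ℓ₁, and so
$$z(0)\le z(s_2)+z_c(0)-z_c(s_2)\le\ell_1+\Lambda .$$

In both cases 𝒯(k_c) ≤ 𝒯_f(k_c), which completes the derivation.

## 4 Two examples, E1 and E2

In both examples we take T₁ = 0.7/x. All numbers follow by substitution in Eq. (13).

**E1: x = 0.070, or ε = 5.1×10⁻¹¹.** Here T₁ = 10, Λ = 1.07 and γ₁ = 3.86. At k = 5.9 we find w = 0.386, L = 3.41, A = 3.99 and B = 0.73. These give 𝒯̄ = 0.68 and 𝒯_f = 0.32, so

$$k_{1/2}<5.9\ {\rm Mpc}^{-1}. \tag{14}$$

**E2: x = 0.033, or ε = 1.13×10⁻¹¹.** Here T₁ = 21.2, Λ = 1.826 and γ₁ = 0.858, with w = 2.584×10⁻⁴k² and L = ln(2.41k). Table 1 gives the bound, and shows that k_{1/2} < 32 Mpc⁻¹.

| k | w | L | A | B | 𝒯_f | 𝒯̄ | 𝒯_WDM |
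|---|---|---|---|---|---|---|---|
| 5 | 0.0065 | 2.49 | 3.21 | 0.59 | 0.43 | 0.995 | 0.994 |
| 10 | 0.0258 | 3.18 | 5.17 | 1.59 | 0.38 | 0.974 | 0.974 |
| 15 | 0.0581 | 3.59 | 6.32 | 2.18 | 0.38 | 0.934 | 0.937 |
| 20 | 0.103 | 3.88 | 7.13 | 2.60 | 0.40 | 0.876 | 0.884 |
| 25 | 0.162 | 4.10 | 7.76 | 2.93 | 0.44 | 0.801 | 0.817 |
| 32 | 0.265 | 4.35 | 8.46 | 3.29 | 0.51 | 0.675 | 0.708 |

*Table 1: The bound for E2, compared with a 5.7 keV thermal relic, Eq. (16).*

Larger x only strengthens these bounds. At fixed T₁, the quantities L, Λ and w/γ₁ do not depend on x, while w grows as x⁴. The bound 𝒯̄ decreases with w throughout the range used. Values x ≳ 0.3, for which R is no longer large, were already excluded [9, 11].

The neglected corrections to the suppression are several per cent for E2 and of order 10% for E1. Their effect on the limit is smaller, because ε ∝ w^{2/5} at fixed k and T′. A 10% change in w moves ε by 4%.

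There is also a converse bound. Suppose the opacity is negligible below T′ = 0.2 eV; ordinary hydrogen, in a far more dilute plasma, is already transparent at 0.26 eV. Place T₁ at this point.

While δ ≥ 0 we have ℓ ≥ 0, and Eq. (7) with s₀ → −∞ gives δ ≤ δ_c. Hence δ_r ≤ δ_c. This implies δ ≥ (1 − w)δ_c, so positivity persists up to s₁ when w < 1. It follows that

$${\cal T}\ge1-\frac{Aw}{L+\Lambda}. \tag{15}$$

For ε = 6×10⁻¹² this gives 𝒯 ≥ 0.98, 0.92 and 0.78 at k = 10, 20 and 32. These values lie above the last column of Table 1. A more detailed treatment of recombination therefore cannot improve the limit below by more than a factor of about two.

## 5 Constraints from the Lyman-α forest and LZ

Yuan et al. [17] compared hydrodynamical simulations containing DAOs with high-resolution Lyman-α spectra. At 95% credibility, at most 30% of the dark matter can oscillate if the peak wavenumber satisfies k_peak < 50 h Mpc⁻¹. They also report that dark radiative cooling has a negligible effect on the forest.

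They use the template of ref. [16], which was calibrated on atomic dark matter spectra. When all the dark matter oscillates, its first decline is

$${\cal T}=\big[1+(0.602\,k/k_{start})^{4.15}\big]^{-20},\qquad k_{start}=0.280\,k_{peak}.$$

Thus k_{1/2} = 0.175 k_peak, and the excluded range is k_{1/2} < 5.9 Mpc⁻¹. Matching half-power points, Eq. (14) gives

$$\boxed{\ \epsilon\lesssim5\times10^{-11}\ }$$

This value is set by the edge of their parameter scan, where even a 30% fraction is at the limit.

To go further we use the warm dark matter (WDM) limit of Iršič et al. [18], m > 5.7 keV at 95% C.L. Their transfer function is

$${\cal T}_{WDM}=\big[1+(\alpha_wk)^{2.24}\big]^{-5/1.12},\qquad \alpha_w=0.070\,(m/{\rm keV})^{-1.11}\ {\rm Mpc}. \tag{16}$$

The half-mode test [19] compares a model with this curve for all k up to the model's half-power point. For E2, the bound 𝒯̄ lies below 𝒯_WDM from k = 10 onwards. At smaller k it never exceeds 𝒯_WDM by more than 0.001. Hence

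$$\boxed{\ \epsilon\lesssim1.1\times10^{-11}\ }$$

The more cautious value m > 4.1 keV of ref. [18] gives ε ≲ 1.6×10⁻¹¹.

This second limit is a translation, and we assign it no formal confidence level. Such translations ignore power beyond the cutoff [21], and strong oscillations at low k_peak do restore some flux power [17]. At our limit, however, k_peak is of order 250 h Mpc⁻¹. The data lose sensitivity to the oscillation amplitude already at 50 h Mpc⁻¹ [17]; see also ref. [20]. The first limit does not need this step.

Neither limit involves the local halo, its metal content or terrestrial shielding. Table 2 compares them with earlier results.

| Source | Result | Depends on halo and shielding? |
|---|---|---|
| Berezhiani and Lepidi [9] | ε < 3×10⁻¹⁰ | No |
| Foot and Vagnozzi [11] | ε ≲ 2.3×10⁻¹⁰ | No |
| LZ [6] | Halo temperatures above 0.29 keV excluded; ε < 4×10⁻¹² at 0.5 keV | Yes |
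| This work, DAO simulations | ε ≲ 5×10⁻¹¹ | No |
| This work, half-mode test | ε ≲ 1.1×10⁻¹¹ | No |

*Table 2: Limits on photon–mirror photon kinetic mixing.*

For hot halos LZ remains stronger, within its shielding model. Our limit covers the cooler halos that LZ leaves open, including that of ref. [1].

Since ξ ≤ 1, the fit (1) is excluded for every metal abundance and every v_rot. Its reference point has ε√ξ = 2.2×10⁻¹⁰, and the scattering rate scales as ε²ξ. The first limit allows about 1/20 of that rate, and the second about 1/400.

Finally, the plasma halo needs a heat source, and ordinary supernovae can supply it only if ε ≳ 10⁻¹⁰ [11, 22]. An order-of-magnitude estimate shows the size of the deficit.

At 0.3 GeV/cm³ and 0.245 keV, any fully ionized H′/He′ mixture has n_{e′} ≥ 0.16 cm⁻³ and Σn_iZ_i² = 0.32 cm⁻³. Its bremsstrahlung emissivity is then at least 1.3×10⁻²⁵ erg cm⁻³ s⁻¹. If the density does not fall towards the Galactic centre, this amounts to about 10⁴³ erg/s inside 8 kpc.

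A supernova emits roughly 3×10⁵³(ε/10⁻⁹)² erg in millicharged particles [23]. At three per century, the supply is about 7×10⁴¹ erg/s at the first limit and 4×10⁴⁰ erg/s at the second. No value of ε therefore both sustains this halo by ordinary supernovae and agrees with the forest.

## 6 Conclusion

We have bounded the linear transfer function of mirror dark matter without solving for the course of mirror recombination. The key step is Eq. (7): when the Compton drag rate decreases with time, the net radiation impulse keeps its sign even though the force may reverse.

Lyman-α data then require ε ≲ 5×10⁻¹¹, using simulations that include the oscillations, and ε ≲ 1.1×10⁻¹¹, using the half-mode test. These improve the previous halo-independent bound by factors of about five and twenty. Both rule out the mirror interpretation of DAMA, CoGeNT and CRESST-II, and both lie below the mixing needed to heat the halo. The results assume that mirror baryons are all of the dark matter; a subdominant mirror component needs a separate analysis.
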